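# The least number of induced subgraphs of a graph with no large homogeneous set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2\log n\le t\le n$. We prove that the least number of non-isomorphic induced subgraphs of an $n$-node graph with no clique or independent set of more than $t$ nodes is $2^{\Theta((n/t)(1+|\log(n/t^2)|))}$. We determine the exponent asymptotically when $\log n\ll t\ll\sqrt n$ and when $\sqrt n\le t\ll n$. In particular, the best constant in Shelah's theorem on the Erdős–Rényi conjecture is $c_2=(1+o(1))/c_1$ as $c_1\to\infty$.

## §0 Introduction

Write $I(G)$ for the number of isomorphism types of induced subgraphs of a graph $G$. Write $\mathrm{Rm}(G)$ for the size of its largest homogeneous set, that is, clique or independent set. Settling a conjecture of Erdős and Rényi, Shelah [Sh] proved:

$(*)$ each $c_1>0$ has a $c_2>0$ such that, for large $n$, every $n$-node graph with $\mathrm{Rm}(G)<c_1\log n$ satisfies $I(G)\ge 2^{c_2n}$.

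His proof gives $c_2=2^{-O(c_1\log c_1)}$. He conjectured that blow-ups of Ramsey graphs are the worst case; these only force $c_2=O(1/c_1)$.

For general $t=\mathrm{Rm}(G)$, Alon and Hajnal [AH] proved

$$\log I(G)\ge n/(2t^{20\log 2t}),\tag{$*$}$$

which becomes trivial long before $t$ reaches a power of $n$. At the other end, Alon and Bollobás [AlBl] and Erdős and Hajnal [EH] showed that $I(G)=o(n^2)$ implies $t=(1-o(1))n$. The paper [EH] also describes the graphs for which $I(G)$ is polynomially bounded. We know of no better bounds in the literature.

Here we find the order of magnitude of the least possible $\log I(G)$ for every $t\ge2\log n$, and the leading constant in most of this range. For $\log n\ll t\ll\sqrt n$ the sharp bound is

$$I(G)\ge (n/t^2)^{(1-o(1))n/t}.\tag{$*$}$$

When also $t=n^{o(1)}$, blow-ups attain it, which confirms Shelah's conjecture asymptotically in the exponent. For $\sqrt n\le t\ll n$, Turán graphs are asymptotically extremal. For $t=\Theta(\log n)$, for $t=\Theta(n)$, and for $t\sim c\sqrt n$ with $c<1$, we claim only the order of magnitude.

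The proof starts from Shelah's partition by neighbourhoods in a random set. The main new step is Theorem 3.4: a graph with $\log I(G)\le n^{3/5}$ is close to a two-level blow-up. The examples giving the sharp constant below $\sqrt n$ use the Ramsey graphs of Bradač [Br]; the lower bounds do not. For comparison, Babai and Pyber [BaPy] proved a bound of the form $2^{cn/t}$ for set-orbits of permutation groups. Long and Ploscaru [LoPl] found a similar change of behaviour at $t=\sqrt n$ for distinct degrees in induced subgraphs.

## §1

**1.1 Notation.** Logarithms are to base 2. Graphs are finite and simple, and $\alpha,\omega$ are the independence and clique numbers. Unless said otherwise, $n=|G|$ and $\ell=\log n$. A set of nodes is identified with the graph it induces.

As in [Sh], $\mathrm{dif}(x,y)$ is the number of nodes adjacent to exactly one of $x,y$. The *diameter* of a set refers to this pseudometric. Asymptotic statements are proved for arbitrary sequences of graphs, so they hold uniformly.

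**1.2 Definition.** Let $S(G)=\log I(G)$. We count the empty subgraph, so $S(G)\ge\log(n+1)$. For positive integers $n,t,a,b$ let

$$f(n,t)=\min\{S(G):|G|=n,\ \mathrm{Rm}(G)\le t\},\qquad \phi(a,b)=\frac1{ab}\log\binom{a+b}{a}.$$

By Erdős [Er], $f(n,t)$ is defined when $n\ge2$ and $t\ge2\log n$. The usual binomial estimates give, for $s\le t$,

$$1\le\log(1+t/s)\le t\,\phi(s,t)\le\min\{\log(t+1),\ \log(t/s)+3\}.\tag{$\otimes$}$$

**1.3 Theorem.**

1) *For $n\ge2$ and $2\log n\le t\le n$, with absolute implied constants,*
$$f(n,t)=\Theta\Big(\frac nt\Big(1+\Big|\log\frac n{t^2}\Big|\Big)\Big).$$

2) *If $t/\log n\to\infty$ and $t/\sqrt n\to0$, then*
$$f(n,t)=(1+o(1))\frac nt\log\frac n{t^2}.$$

3) *If $t\ge\sqrt n$ and $t/n\to0$, then*
$$f(n,t)=(1+o(1))\log\binom{t+\lceil n/t\rceil}{t}.$$

Taking $t=\lfloor c_1\log n\rfloor$ in part 2 gives $c_2=(1+o(1))/c_1$. On the way we prove an off-diagonal bound.

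**1.4 Theorem.** *If $\alpha(G)\le a$ and $\omega(G)\le b$, then, as $\max\{a,b\}\to\infty$,*
$$S(G)\ge(1-o(1))\,n\,\phi(a,b).$$

**1.5 Remark.** 1) The disjoint union of $a$ cliques of size $b$ has $I=\binom{a+b}a$, so 1.4 is sharp. This graph with $a=\lceil n/t\rceil$ and $b=t$, less its surplus nodes, gives the upper bounds in 1.3 for $t\ge\sqrt n$.

2) Let $K=n/t^2>1$. Substitute $a$ disjoint $b$-cliques for each node of a graph $H$ on $N=\lceil n/ab\rceil$ nodes, and delete surplus nodes. The result satisfies
$$\alpha(G)\le a\,\alpha(H),\qquad\omega(G)\le b\,\omega(H),\qquad S(G)\le N\log\binom{a+b}a .$$
Put $s=\lceil30\log2K\rceil$. If $t\le s$, then $f(n,t)\le n\le ns/t$. Otherwise take $a=b=\lfloor t/s\rfloor$. Then $N\le5Ks^2\le2^{s/2}$, so [Er] supplies $H$ with $\mathrm{Rm}(H)\le s$, and $S(G)\le2aN=O(ns/t)$. This completes the upper bound in 1.3(1).

3) Bradač [Br, Theorem 1.3] proved that for each $\delta>0$ and all sufficiently large $L$, the Ramsey numbers satisfy
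$$R(s,k)\ge(k/s)^{(1-\delta)s}\qquad(s\ge L,\ k\ge Ls).$$
In the range of 1.3(2), fix $\delta$ and such an integer $L$, and take
$$s=\Big\lceil\frac{(1+\delta)\log K}{(1-\delta)\log L}\Big\rceil,\qquad a=\lfloor t/Ls\rfloor,\qquad b=\lfloor t/s\rfloor .$$
Then $s\to\infty$, $s=o(t)$ and $N\sim Ls^2K=o(K^{1+\delta})$. So there is $H$ with $\omega(H)<s$ and $\alpha(H)<Ls$, and
$$S(G)\le(1+o(1))(n/t)\,s\log(e(L+1)).$$
Letting $L\to\infty$ and then $\delta\to0$ gives the upper bound in 1.3(2).

4) If moreover $t=n^{o(1)}$, Shelah's plain blow-up, $b=1$, suffices. Put $C=t/\log n$, $a=\lfloor(1-3\delta)C\log C\rfloor$ and $s=\lfloor t/a\rfloor$. Then $s\to\infty$, and Bradač's bound gives $R(s,t)>n$. So we may take $\alpha(H)<s$ and $\omega(H)<t$, and $S(G)\le\lceil n/a\rceil\log(a+1)=(1+O(\delta))n/C$.

It remains to prove the lower bounds.

## §2

We begin with four elementary claims.

**2.1 Definition.** Let $\mathcal P$ be a family of disjoint non-empty sets of nodes, called *cells*. A *pattern* on $\mathcal P$ is a symmetric function $H:\mathcal P^2\to\{0,1\}$. A pair of distinct nodes $x\in C$, $y\in C'$ is an *error* if its adjacency (1 for an edge, 0 otherwise) differs from $H(C,C')$. Here $C=C'$ is allowed.

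Part 1 of the next claim is essentially Shelah's argument. Part 2 is familiar from regularity for bounded VC-dimension; see [LoSz].

**2.2 Claim.** *Let $\delta>0$.*

1) *If $n\ge2$, then $G$ has a partition $\mathcal P$ into sets of diameter at most $\delta$ with*
$$|\mathcal P|\le\sum_{X\in\mathcal P}S(X)\le S(G)+6n\ell^2/\delta .$$

2) *Any partition into sets of diameter at most $\delta$ has a pattern with at most $\delta n$ errors.*

3) *If $X$ has diameter at most $\delta$, then the graph on $X$ or its complement has maximum degree at most $3\delta$.*

*Proof.* 1) We may assume $\delta<n$. Choose $\lceil2n\ell/\delta\rceil\le3n\ell/\delta$ nodes independently at random, forming a set $A$. A pair with $\mathrm{dif}(x,y)>\delta$ has equal neighbourhoods in $A$ with probability at most $n^{-2}$. Fix $A$ for which no such pair does.

Split $A$ into singletons, and split the other nodes by their neighbourhoods in $A$. Choose a subset of each class of the second kind. The graph on these subsets and $A$, with the nodes of $A$ named, determines the type of each subset. A graph has at most $n^{|A|}$ namings. Allowing for the singletons, $\sum S(X)\le S(G)+|A|(\ell+1)$.

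2) For an ordered pair $(x,y)$, possibly with $x=y$, choose $x',y'$ independently and uniformly in their cells. Changing one coordinate at a time, we see that the probabilities that $xy$ and $x'y'$ differ in adjacency sum to at most $2\delta n$. A product $C\times C'$ of density $p$ contributes $2p(1-p)|C||C'|\ge\min\{p,1-p\}|C||C'|$. So the majority pattern works.

3) By part 2, one of the two graphs has average degree at most $2\delta$. Its degrees differ by at most $\delta$. ∎

The next proof follows that of Rödl's theorem [Ro], with 2.2 in place of the regularity lemma.

**2.3 Claim.** *Let $n$ be large and $w\ge2$ an integer. Every non-empty set $Y$ with $|Y|\ge w\ell^2S(Y)$ contains $w$ nodes spanning at most $w^2/400$ edges or at most $w^2/400$ non-edges.*

*Proof.* Put $k=|Y|$, $s=400$, $R=4^s$ and $\eta=1/(4R^2)$. Apply 2.2 to the graph $Y$ with $\delta=\eta k$. Since $S(Y)\ge\log k$, there are at most $\ell^2S(Y)/2$ cells, and there is a pattern with at most $\eta k^2$ errors.

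Cut the cells into chunks of size $w$, discarding remainders. We get at least $k/2w\ge R$ chunks. By averaging, some $R$ chunks have at most $\eta k^2(2wR/k)^2=w^2$ errors between them. By Ramsey's theorem the pattern is constant between some $s$ of these. On their union, the edges or the non-edges have density at most $(s+2)/(s(s-1))\le1/200$. Now average over its $w$-subsets. ∎

**2.4 Claim.** *Let $X_1,\dots,X_k$ be sets with $|X_i|=\lambda_i+1\ge1$. The number of multisets $\{x_1,\dots,x_k\}$ with $x_i\in X_i$ is at least $\prod_i(1+\lambda_i/i)$.*

*Proof.* Take the elements to be non-negative integers. For $x<y$, replace $y$ by $x$ in each set containing $y$ but not $x$. This does not increase the count.

[Why? Fix the multiset $Z$ of entries other than $x,y$. Over all choices producing $Z$, let $p$ be the largest number of indices $i$ with $x_i\in\{x,y\}\subseteq X_i$. The replacement changes neither the possible $Z$ nor $p$. Before it, at least $p+1$ multiplicities of $y$ occur with $Z$. After it, at most $p+1$ do.]

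So we may assume $X_i=\{0,\dots,\lambda_i\}$. We may also assume $\lambda_1\ge\dots\ge\lambda_k$, since this order maximizes $\prod(i+\lambda_i)$. Group the multisets from the first $i-1$ sets according to their entries exceeding $\lambda_i$. In each group the remaining $j\le i-1$ entries are arbitrary in $X_i$. Adding the $i$-th set changes the size of the group from $\binom{\lambda_i+j}{j}$ to $\binom{\lambda_i+j+1}{j+1}$, a factor of at least $1+\lambda_i/i$. ∎

For a Young diagram $\lambda$ with rows $\lambda_1\ge\lambda_2\ge\cdots$, put $|\lambda|=\sum\lambda_i$ and
$$F(\lambda)=\sum_i\log(1+\lambda_i/i).$$

**2.5 Claim.** 1) *If $\lambda$ has at most $a$ rows and $b$ columns, then $F(\lambda)\ge|\lambda|\phi(a,b)$. In particular, taking $\lambda$ rectangular, $\phi$ is non-increasing in each variable.*

2) *If $\lambda$ has at most $t$ rows and $t$ columns, and $|\lambda|\le st$ for a positive integer $s\le t$, then $F(\lambda)\ge|\lambda|\phi(s,t)$.*

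*Proof.* 1) By concavity and Chebyshev's sum inequality,
$$F(\lambda)\ge\sum_{i\le a}\frac{\lambda_i}b\log(1+b/i)\ge\frac{|\lambda|}{ab}\sum_{i\le a}\log(1+b/i)=|\lambda|\phi(a,b).$$

2) We use a shadow argument in the manner of Clements and Lindström [ClLi]. Let $d_m(\lambda)$ count the boxes $(i,j)$ with $i+j-1=m$, so that $F(\lambda)=\sum_m d_m(\lambda)\log(1+1/m)$.

If $m<t$ and $d_m<m$, then $d_{m+1}\le d_m$: move each box of diagonal $m+1$ one step left or up, towards a fixed missing box of diagonal $m$. If $m\ge t$, then $d_{m+1}\le\max\{0,d_m-1\}$: take all the left neighbours and the upper neighbour of the top box.

Let $\mu$ be the diagram of size $|\lambda|$ all of whose rows, except perhaps the last, have length $t$. From $m$ to $m+1$, the number $d_m(\mu)$ does not drop if $m<t$, and drops by at most 1 if $m\ge t$, apart from one extra drop where the short row ends. Hence once $d_m(\lambda)<d_m(\mu)$, we have $d_{m'}(\lambda)\le d_{m'}(\mu)$ for all $m'>m$. The totals agree and the weights decrease, so $F(\lambda)\ge F(\mu)$. Apply part 1 to $\mu$. ∎

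## §3

We now describe the graphs with few induced subgraphs.

**3.1 Definition.** 1) For $\Delta\ge1$, a *$\Delta$-model* in $G$ is a family of cells with a pattern $H$ such that each node lies in at most $\Delta$ errors. The cells need not cover $G$.

2) The model is *reduced* if the rows of $H$ are distinct. Uniting cells with equal rows reduces any model without changing its errors.

3) Two cells of a reduced model lie in the same *block* if they are equal or their transposition is an automorphism of $H$.

The blocks partition the cells, and every permutation of a block is an automorphism. The pattern is constant between two different blocks. Inside a block it takes one value on the diagonal and, as the rows are distinct, the other value off the diagonal. So up to errors a block is a disjoint union of cliques or the complement of one.

**3.2 Claim.** *Consider a reduced $\Delta$-model whose cells have at least $10\Delta$ nodes. Suppose it has $k$ blocks, of which $k_1$ consist of one cell and $k_2$ of more. For each cell $C$, consider the isomorphism types of its subsets of size at least $10\Delta$, and let $J(C)$ be their number. For a block $B$, let $M(B)$ count the multisets obtained by choosing one such type from each of its cells. Then*
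$$I(G)\ge k^{-k_1/2-k_2}\prod_BM(B).$$

*Proof.* Let $Y$ consist of at least $10\Delta$ nodes from each cell. In the graph $Y$, the adjacencies of a node, including that to itself, differ from the pattern in at most $\Delta+1\le2\Delta$ places. So two nodes of one cell have $\mathrm{dif}\le4\Delta$, while nodes of different cells have $\mathrm{dif}\ge6\Delta$. Thus the graph $Y$ determines its partition into cells, and it determines the pattern by majority. An isomorphism between two such graphs therefore induces an automorphism of $H$. Hence $I(G)\ge\prod M(B)/|\Gamma|$, where $\Gamma$ is the group induced by $\mathrm{Aut}(H)$ on the blocks.

We bound $|\Gamma|$ by Bochert's argument [Bo]. Let $Q$ be the set of the $k_1$ cells which form blocks by themselves. Let $\Gamma_0$ be the group of automorphisms fixing every other cell. It contains no 3-cycle, since by the symmetry of $H$ the three cells would lie in one block.

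Let $Z\subseteq Q$ be a smallest set whose pointwise stabilizer in $\Gamma_0$ is trivial. Suppose $|Z|>k_1/2$. Then some $g\ne1$ in $\Gamma_0$ fixes $Q\setminus Z$ pointwise; let it move $z\in Z$. Some $g'\neq1$ in $\Gamma_0$ fixes $Z\setminus\{z\}$ pointwise, and so moves $z$. The supports of $g$ and $g'$ meet exactly in $z$, so their commutator is a 3-cycle, a contradiction.

Hence $|Z|\le k_1/2$. An element of $\Gamma$ is determined by its values on $Z$ and on the $k_2$ larger blocks, and the claim follows. ∎

**3.3 Claim.** *If $S(G)\le\sigma$, then a reduced $\Delta$-model whose cells have at least $\max\{20\Delta,50\sqrt\sigma\}$ nodes has at most $\sigma$ blocks.*

*Proof.* Otherwise take a set $Z_0$ of $m=\lfloor\sigma\rfloor+1\le2\sigma$ cells from distinct blocks. For $Z\supseteq Z_0$, being interchangeable in $H{\restriction}Z$ is an equivalence relation on $Z_0$. As long as it is not equality, adding one suitable cell to $Z$ refines it strictly. So it is equality for some $Z$ with $|Z|\le2m$. Likewise, adding at most $2m$ further cells makes the rows of the members of $Z$ distinct.

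Restrict the model to these cells and reduce it. The result has $k$ blocks, where $m\le k\le8\sigma$. Counting subsets by size gives $J(C)\ge|C|/2\ge25\sqrt\sigma$. So $M(B)\ge25\sqrt\sigma$ always, and $M(B)\ge625\sigma/2$ if $B$ has at least two cells. By 3.2,
$$I(G)\ge(25/\sqrt8)^{k_1}(625/16)^{k_2}\ge2^k>2^\sigma,$$
a contradiction. ∎

**3.4 Theorem.** *Let $S(G)\le\sigma\le n^{3/5}$ and $n\to\infty$. Then $G$ has a reduced $\Delta$-model such that*

(a) *the cells cover $(1-o(1))n$ nodes;*

(b) *$\ell^{31}\sqrt\sigma\le\Delta\le n^{o(1)}\sqrt\sigma$;*

(c) *each cell has at least $\ell\Delta$ nodes;*

(d) *there are at most $\sigma$ blocks.*

*Proof.* The difficulty is to make the cells larger than the error bound. We first achieve this on a random sample, and then transfer the structure of the sample to $G$.

Let $w=\lceil100\sqrt\sigma\rceil$, so $\sigma w=O(n^{0.9})$.

$(*)_1$ Some set $U$ of $(1-o(1))n$ nodes has a partition into *pieces* of size $w$, with a pattern $H$, such that each piece contains at most $w^2/400$ errors, and each node lies in at most $\ell^6w$ errors leaving its piece.

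[Why? Apply 2.2 with $\delta=w\ell^5$, so that $\sum S(X)\le7n/(w\ell^3)$. Discard the at most $2n/\ell$ nodes lying in more than $\ell\delta$ errors. From each part $X$ remove $w$-sets as in 2.3 for as long as possible. Fewer than $w\ell^2S(X)$ nodes remain in $X$, hence at most $7n/\ell$ in all. Between different pieces keep the old pattern, and inside a piece use the majority value.]

Next take a partition $\mathcal P'$ of $G$ from 2.2(1) with $\delta=w\ell^{29}$. It has at most $7n/(w\ell^{27})$ parts. Let $\mathcal Z$ consist of the following $O(n^2)$ sets of pieces: for any two pieces $u,v$, the set $\{z:H(u,z)\ne H(v,z)\}$; and for each part of $\mathcal P'$, the set of pieces meeting it.

For $u\ne v$ let $w^2e(u,v)$ be the number of errors between $u$ and $v$, and put $e(u,u)=0$. Thus $\sum_ve(u,v)\le\ell^6$.

$(*)_2$ There is a set $A$ of pieces such that $\sum_{v\in A}e(u,v)\le1/200$ for all $u\in A$, and $|Z|\le\ell^{26}(|Z\cap A|+1)$ for all $Z\in\mathcal Z$.

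[Why? Let $\xi_u$ be independent 0–1 variables of mean $q=1/(800\ell^6)$. Let $A$ consist of those $u$ with $\xi_u=1$ and $\sum_v\xi_ve(u,v)\le1/200$. Then
$$|Z\cap A|\ge g_Z:=\sum_{u\in Z}\xi_u\Big(1-200\sum_v\xi_ve(u,v)\Big),\qquad \mathbb E g_Z\ge\tfrac34q|Z|.$$
Changing $\xi_v$ changes $g_Z$ by at most
$$c_v=(1+200\ell^6)1_{v\in Z}+200\sum_{u\in Z}e(u,v).$$
Here $c_v\le1/q$ and $\sum c_v\le|Z|/q$. The bounded differences inequality [McD] states that $\mathbb P(g_Z\le\mathbb Eg_Z-x)\le\exp(-2x^2/\sum c_v^2)$. So $g_Z\le q|Z|/4$ has probability at most $\exp(-q^4|Z|/2)$, which is $o(n^{-2})$ when $|Z|\ge\ell^{26}$. Take a union bound.]

Partition $A$ into classes $T$ of equal rows of $H{\restriction}A$.

$(*)_3$ In the reduced pattern these classes form at most $\sigma$ blocks.

[Why? For $u\in A$, count for each node of $u$ its errors inside $\bigcup A$. These counts sum to at most $w^2/100$. Keep the nodes whose count is at most $w/50$; there are at least $w/2$ in each piece. They form a $(w/50)$-model with pattern $H{\restriction}A$, and 3.3 applies to its reduction.]

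Define disjoint sets $V_T$ as follows. Put the nodes of the pieces of $T$ into $V_T$. If any other $x\in U$ shares its $\mathcal P'$-part with a node of $\bigcup A$, choose one such node and put $x$ into the same set. By $(*)_2$, a part missing $\bigcup A$ meets at most $\ell^{26}$ pieces. So at most $7n/\ell$ nodes of $U$ are left out.

From now on compute $\mathrm{dif}$ in the graph $U$.

$(*)_4$ Each $V_T$ has diameter at most $3w\ell^{29}$. If $T,T'$ lie in one block, $x\in V_T$ and $x'\in V_{T'}$, then
$$\mathrm{dif}(x,x')\le3w\ell^{29}+\ell^{26}(|V_T|+|V_{T'}|).$$

[Why? The nodes $x,x'$ are within $w\ell^{29}$ of nodes $y\in u\in T$ and $y'\in u'\in T'$ respectively. The rows of $u,u'$ agree on $A\setminus(T\cup T')$. By $(*)_1$ and $(*)_2$,
$$\mathrm{dif}(y,y')\le2(\ell^6+1)w+w\ell^{26}(1+|T|+|T'|).$$
Now use $w|T|\le|V_T|$. If $T=T'$ the rows agree on all of $A$, and the term $|T|+|T'|$ is absent.]

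By the pigeonhole principle, there is $\tau=w\ell^{33j}$, with $j$ an integer and $0\le j<\log\ell$, such that the sets with $\tau<|V_T|\le\ell^{33}\tau$ cover at most $n/\log\ell$ nodes. Discard these sets. In each block unite the sets $V_T$ of size at most $\tau$, and discard the union if it has at most $\ell^{33}\tau$ nodes. By $(*)_3$ this loses at most $\sigma\ell^{33}\tau\le n^{0.9+o(1)}$ nodes.

Each remaining set has more than $\ell^{33}\tau$ nodes and, by $(*)_4$, diameter at most $\ell^{30}\tau$. Take the pattern given by 2.2(2) and put $\Delta=\ell^{31}\tau$. Discard the at most $2n/\ell$ nodes lying in more than $\Delta$ errors, and then every set that has lost more than half of its nodes. The reduction of what remains satisfies (a), (b) and (c). Then (d) follows from 3.3. ∎

## §4

In this section we count the subgraphs of such a model. Fix $\varepsilon\in(0,1/3)$, let $t\to\infty$, put $r=n/t$, and suppose

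$(*)_5$ $\quad\mathrm{Rm}(G)\le t\le n\le t^{2+o(1)}$ and $S(G)\le\sigma:=r\ell^2$.

The last condition is harmless, since the lower bounds we seek are all smaller than $r\ell^2$. Take the model from 3.4, so that $\Delta\le n^{o(1)}\sqrt r$. On each cell $C$ the graph or its complement has maximum degree at most $\Delta$. Hence $|C|\le(\Delta+1)\mathrm{Rm}(C)$.

$(*)_6$ If $Y$ contains at least half of each of $k$ cells of one block, then $Y$ contains a homogeneous set of size at least $(1-1/\ell)k$. This set is independent if these cells have $H(C,C)=1$, and a clique otherwise. In particular, a block has at most $2t$ cells.

[Why? Choose a random node of $Y$ in each of these cells. A given node is chosen with probability at most $2/(\ell\Delta)$, so we expect at most $k/\ell$ errors. Delete one node from each error.]

$(*)_7$ $\quad J(C)-1\ge(1-11/\ell)|C|$ and $J(C)\ge I(C)/2$.

[Why? For the first inequality, count by size. The second follows from an observation of Pouzet [Po]. For $k\le|C|/2$, the inclusion matrix of $k$-subsets against $(|C|-k)$-subsets of $C$ is non-singular [Go]. It maps isomorphism-invariant functions to isomorphism-invariant functions. So there are at least as many types of size $|C|-k$ as of size $k$.]

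Call a block *wide* if it has more than $\ell^6$ cells. A cell of a wide block is *good* if $|C|\le(1+\varepsilon)\mathrm{Rm}(C)$, and *bad* otherwise. Cells of other blocks are *loose*. A cell is *large* if $|C|\ge t/\ell^9$. We use the following notation.

- For a wide block $B$, the set $B'$ is the union of its good cells, and $\lambda^B$ is the diagram of their sizes.
- $W$ is the union of the bad cells that are not large.
- $\mathcal L$ is the family of large cells that are bad or loose.

For $C\in\mathcal L$ put
$$t_C=\max\{\mathrm{Rm}(C),\lceil t/\ell^{10}\rceil\},\qquad\rho_C=|C|/t_C,\qquad\kappa_C=\min\{1,\rho_C/(1+\varepsilon)\}.$$
Then $t_C\le t$ and $1\le\rho_C\le\Delta+1$. Also $\kappa_C>1/2$ always, and $\kappa_C=1$ if $C$ is bad.

$(*)_8$ The sets $B'$, the set $W$ and the cells of $\mathcal L$ cover $(1-o(1))n$ nodes, and
$$(1+o(1))S(G)+o(r)\ge\sum_BF(\lambda^B)+\frac\ell t|W|+\sum_{C\in\mathcal L}\max\{0,\ S(C)-\kappa_C\log r-o(\ell)\}.$$

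[Why? There are at most $\sigma\ell^6$ loose cells, so those that are not large cover at most $n/\ell$ nodes. This gives the first assertion.

For the second we use 3.2. By 2.4, for any ordering $C_1,C_2,\dots$ of a block,
$$M(B)\ge\prod_i\Big(1+\frac{J(C_i)-1}{i}\Big),$$
and the $i$-th factor is at least $J(C_i)/i$. A wide block thus has $M(B)\ge2^{\ell^6}$. So by 3.2 there are at most $2\sigma/\ell^5$ wide blocks, and together they contribute $2^{o(r)}$ to the divisor $k^{k_1/2+k_2}$.

Each loose cell, after paying its share of that divisor, contributes a factor of at least $J(C)/(\ell^6\sqrt\sigma)$. This factor is at least 1, and by $(*)_7$ its logarithm is at least $S(C)-\frac12\log r-o(\ell)$.

In a wide block, give the $i$-th largest good cell the key $i$ and the $i$-th largest bad cell the key $\ell i$. Order the cells by key. The $i$-th good cell has position at most $(1+1/\ell)i$, so by $(*)_7$ the good cells contribute at least $(1-o(1))F(\lambda^B)$ to $\log M(B)$. A large bad cell has position at most $2r\ell^{10}$, so it contributes at least $S(C)-\log r-o(\ell)$, and also at least 0.

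For the remaining bad cells we use the theorem of Alon and Bollobás [AlBl]: if $\eta<10^{-21}$ and $I(C)\le\eta|C|^2$, then $\mathrm{Rm}(C)\ge(1-4\eta)|C|$. With $(*)_7$, it shows that a bad cell has $J(C)-1\ge|C|^2/\ell$. The position of the cell is at most $2t$, and $\ell^{32}\le|C|\le t/\ell^9$. So it contributes at least $\min\{1,|C|^2/(2t\ell)\}\ge\ell|C|/t$.]

$(*)_9$ For every wide block $B$:

(a) $F(\lambda^B)\ge\big((1-\varepsilon)|B'|-2|B'\setminus Y|\big)\,\phi(\alpha(Y),\omega(Y))$ for non-empty $Y\subseteq B'$;

(b) $F(\lambda^B)\ge(1-\varepsilon)|B'|\,\phi(s,t)$ if $s\le t$ and $|B'|\le st$;

(c) $|B'|\le2t^2$.

[Why? A largest homogeneous subset of a good cell has more than $\Delta+1$ nodes, so it is of the kind prescribed by $H(C,C)$. Suppose $k$ good cells have at least half of their nodes in $Y$. For each of them form a row whose length is the number of nodes of that homogeneous set lying in $Y$. The lengths sum to at least $|B'|/(1+\varepsilon)-2|B'\setminus Y|$.

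Keep the $\lceil(1-1/\ell)k\rceil$ longest rows. They form a diagram contained in $\lambda^B$, of size at least $(1-\varepsilon)|B'|-2|B'\setminus Y|$. By $(*)_6$ it fits in an $\alpha(Y)\times\omega(Y)$ rectangle or its transpose. Now (a) follows from 2.5(1). Taking $Y=B'$ gives (c) and, by 2.5(2), also (b).]

It remains to estimate $S(C)$ for $C\in\mathcal L$. We do this twice, feeding the first estimate into the second. Both times we use

$(*)_{10}$ $\quad\frac32\rho_C\log\rho_C+\kappa_C\log r\le\rho_C\big(\frac{\log r}{1+\varepsilon}+o(\ell)\big)$.

[Why? If $\rho_C\le\ell$, then $\log\rho_C=o(\ell)$, and we use the definition of $\kappa_C$. Otherwise $\kappa_C\log r\le\rho_C$, and $\frac32\log\rho_C\le\frac32\log(\Delta+1)\le\frac34\log r+o(\ell)$.]

**4.1 Claim.** *Every graph with $\mathrm{Rm}(G)\le t\le n\le t^2$ satisfies, as $t\to\infty$,*
$$S(G)\ge r\big(\log t-\tfrac32\log r-o(\ell)\big).$$

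*Proof.* We may assume $(*)_5$. Let $C\in\mathcal L$. Complementing the graph on $C$ if necessary, suppose it has maximum degree at most $\Delta$. Put $d=\lceil(1-1/\ell)\rho_C\rceil\le2\rho_C$.

Take a maximal family of disjoint connected $d$-subsets of $C$ with no edges between them; say it has $p$ members. The nodes of $C$ neither in nor adjacent to these sets form at most $t_C$ components, each of size at most $d-1$. So there are at most $(1-1/\ell)|C|$ such nodes, whence $pd(\Delta+1)\ge|C|/\ell$.

Each of the $p$ sets has connected subsets of all sizes up to $d$. Counting by component sizes gives $I(C)\ge\binom{p+d}d\ge(1+p/d)^d$. Since $p/d\ge t_C/(4\ell\rho_C(\Delta+1))$, we get
$$S(C)\ge\rho_C\big(\log t-\log\rho_C-\tfrac12\log r-o(\ell)\big).$$

By $(*)_{10}$, the term of $C$ in $(*)_8$ is at least $\frac{|C|}t(\log t-\frac32\log r-o(\ell))$. By $(*)_9$(b) with $s=\lceil r\rceil$ and $(\otimes)$, the term of $B$ is at least $\frac{|B'|}t(\log(t/r)-\varepsilon\ell-1)$. The term of $W$ is at least $\frac{|W|}t\log t$. Add these and let $\varepsilon\to0$. ∎

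**4.2 Claim.** *Assume $(*)_5$ and put $\beta=\log t-\frac{\log r}{1+\varepsilon}$. Then $\beta\ge\max\{\log(t/r),\frac\varepsilon2\log t\}$, and*
$$(1+o(1))S(G)+o(r)\ge\sum_BF(\lambda^B)+\frac\ell t|W|+\beta\sum_{C\in\mathcal L}\frac{|C|}{t_C}.$$

*Proof.* The bound on $\beta$ follows from $1\le r\le t^{1+o(1)}$. For $C\in\mathcal L$ we have
$$\mathrm{Rm}(C)\le t_C\le|C|\le(\Delta+1)t_C\le t_C^2.$$
So 4.1, applied to the graph $C$, gives $S(C)\ge\rho_C(\log t-\frac32\log\rho_C-o(\ell))$. Substitute this in $(*)_8$ and use $(*)_{10}$. ∎

## §5

We can now prove the theorems.

*Proof of 1.3(3).* We show, for all $\sqrt n\le t\le n$, that

$(*)_{11}$ $\quad f(n,t)\ge(1-o(1))\,n\,\phi(\lceil r\rceil,t)$.

Put $\theta=\phi(\lceil r\rceil,t)$ and assume $(*)_5$. By $(\otimes)$, both $\ell/t$ and $\beta/t$ are at least $(1-o(1))\theta$, and $r\le n\theta$. By $(*)_9$(b), $F(\lambda^B)\ge(1-\varepsilon)|B'|\theta$. So 4.2 gives $S(G)\ge(1-\varepsilon-o(1))n\theta$, proving $(*)_{11}$. If $t=o(n)$, then $n\theta\sim\log\binom{t+\lceil r\rceil}t$. ∎

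*Proof of 1.4.* Put $t=\max\{a,b\}$ and $\theta=\phi(a,b)$. If $n\le t$, then by $(\otimes)$
$$S(G)\ge\log(n+1)\ge n\log(t+1)/t\ge n\theta .$$

Suppose next that $n>t$ and that $G$ has maximum degree at most $t^{1+o(1)}$. Then $n\le at^{1+o(1)}$, so $a\ge rt^{-o(1)}$, and we may assume $(*)_5$. In 4.2, the nodes of the sets $B'$ contribute at least $(1-\varepsilon)\theta$ each, by $(*)_9$(a). The nodes of $W$, and those of the cells of $\mathcal L$ with $t_C\le\varepsilon t/2$, contribute at least $(\log t)/t\ge(1-o(1))\theta$ each. For the other cells of $\mathcal L$, pass to a subsequence on which one of the following holds.

$(\alpha)$ $b\ge rt^{-o(1)}$. Then $t\theta\le\log(t/r)+o(\ell)\le(1+o(1))\beta$ by $(\otimes)$. So the nodes of these cells also contribute at least $(1-o(1))\theta$ each.

$(\beta)$ $b\le rt^{-c}$ for a fixed $c>0$. Then $r\ge t^c$ and $b=o(t)$. Each of these cells has an independent set of size more than $\varepsilon t/2>\Delta+1$, so $H(C,C)=0$. By the degree bound, each cell is joined in $H$ to at most $t^{o(1)}$ large cells. So these cells split into $t^{o(1)}$ groups on each of which $H$ vanishes. A group induces maximum degree at most $\Delta$, hence has at most $(\Delta+1)t$ nodes. In all they cover at most $t^{1+o(1)}\sqrt r=o(n)$ nodes.

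In either case $S(G)\ge(1-\varepsilon-o(1))n\theta$. This proves the theorem when $G$, or by symmetry its complement, has maximum degree at most $t^{1+o(1)}$.

Now let $G$ be arbitrary, and start with the trivial partition. While some part has $m>t^3$ nodes, apply 2.2(1) to the graph on it with $\delta=t\log^3m$. By 2.2(3) the new parts have at most $(3\delta+1)t\le m^{3/4}$ nodes. The sum $\sum S(X)$ grows by at most $6/(t\log m)$ per node of the old part. For each node, these charges are bounded by a geometric series with sum $O(1/(t\log t))$.

Finally apply 2.2(1) with $\delta=t\log^3t$ to each part with at least two nodes. This costs $O(1/(t\log t))$ per node again. We obtain a partition with
$$\sum S(X)\le S(G)+o(n/t)=S(G)+o(n\theta).$$
On each part the graph or its complement has maximum degree at most $3t\log^3t$. So $S(X)\ge(1-o(1))|X|\theta$ for every part, and we sum. ∎

*Proof of 1.3(2).* Put $K=n/t^2\to\infty$ and $h=(\log K)/t\to0$. Suppose, towards a contradiction, that for a fixed $c\in(0,1)$ we have a sequence of graphs with
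$$\mathrm{Rm}(G)\le t,\qquad S(G)\le(1-c)hn .$$
Let $\varepsilon=c/20$. Call a set a *gadget* if it is the union of an independent set of size $a\ge1$ and a clique of size $b\ge1$ with $\phi(a,b)\le(1-c/2)h$. A gadget has at most $2t$ nodes. A non-empty set $Y$ containing no gadget has $\phi(\alpha(Y),\omega(Y))>(1-c/2)h$.

$(*)_{12}$ For some $D$, there is a $D$-model whose nodes contain at least $K^{1-o(1)}$ families, each of at least $\ell D$ gadgets. All these gadgets are disjoint, and the pattern is constant between any two gadgets from different families.

[Why? Passing to a subsequence, we have two cases.

*Case 1: $K\ge n^\gamma$ for a fixed $\gamma>0$.* Apply 2.2 with $\delta=t\ell^3$, so that $\sum S(X)\le S(G)+o(hn)$. Discard the $o(n)$ nodes lying in more than $D=t\ell^4$ errors. In each part take a maximal family of disjoint gadgets.

The remainder $Y$ of a part satisfies $S(Y)\ge(1-3c/4)h|Y|$. This is trivial if $|Y|\le1/h$. Otherwise $\mathrm{Rm}(Y)\to\infty$ by Ramsey's theorem, and 1.4 applies. So the remainders cover at most $(1-c/4+o(1))n$ nodes, and we have found at least $cn/(10t)$ gadgets. Divide them into $\Omega(K/\ell^5)=K^{1-o(1)}$ families of size $\lceil\ell D\rceil$.

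*Case 2: $K=n^{o(1)}$.* Now $(*)_5$ holds and $S(G)=o(r\ell)$. Use the model of §4, with $D=\Delta$. By 4.2, the set $W$ and the cells of $\mathcal L$ cover $o(n)$ nodes. So do the sets $B'$ of size at most $t^{1.9}$, by $(*)_9$(b) with $s=\lceil t^{0.9}\rceil$.

Suppose a larger $B'$ does not contain $\lceil\ell\Delta\rceil$ disjoint gadgets. Removing a maximal disjoint family leaves a set $Y$ with no gadget, where $|B'\setminus Y|\le t^{3/2+o(1)}=o(|B'|)$. Then $(*)_9$(a) gives $F(\lambda^B)\ge(1-3c/4)h|B'|$. By 4.2, such sets $B'$ cover at most $(1-c/4+o(1))n$ nodes.

By $(*)_9$(c), at least $cK/10$ blocks therefore contain $\lceil\ell\Delta\rceil$ disjoint gadgets. Take one family from each.]

Choose one gadget from each family, independently and uniformly. Delete every node that forms an error with a node of another chosen gadget. Given that its own gadget is chosen, a node is deleted with probability at most $1/\ell$. By Markov's inequality there is a choice for which at least $K^{1-o(1)}$ gadgets keep at least a fraction $1-\ell^{-1/2}$ of both their independent set and their clique. After the deletion, any two chosen gadgets are joined completely or not at all.

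The parameters of a gadget lie in $[t/K,t]$. Indeed, for $s=\min\{a,b\}$, $(\otimes)$ and 2.5(1) give
$$\log(t/s)\le t\phi(s,t)\le t\phi(a,b)\le\log K .$$
So, losing a factor $O(\log^2K)$ in their number, we may assume that all our gadgets have parameters within a factor $1+\varepsilon$ of the parameters $(a,b)$ of one of them.

Form the graph whose nodes are these gadgets, two being adjacent when completely joined. It has at least $K^{1-o(1)}$ nodes. As $\mathrm{Rm}(G)\le t$, its independence and clique numbers are at most
$$x=\frac{t}{(1-2\varepsilon)a}\qquad\text{and}\qquad y=\frac{t}{(1-2\varepsilon)b}.$$
By Erdős and Szekeres [ErSz], it has fewer than $\binom{\lfloor x\rfloor+\lfloor y\rfloor}{\lfloor x\rfloor}\le2^{E(x,y)}$ nodes, where
$$E(x,y)=x\log(1+y/x)+y\log(1+x/y).$$
The function $E$ is increasing, symmetric and homogeneous of degree 1. Also $\max\{a,b\}\ge1/\phi(a,b)\to\infty$, so Stirling's formula gives $E(a,b)=(1+o(1))\log\binom{a+b}a$. Hence
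$$(1-o(1))\log K\le E(x,y)=\frac{t\,E(a,b)}{(1-2\varepsilon)ab}\le(1+o(1))\frac{1-c/2}{1-c/10}\log K,$$
a contradiction. ∎

*Proof of 1.3(1).* If the lower bound fails, the ratio of its two sides tends to 0 along some sequence, necessarily with $n\to\infty$. Pass to a subsequence on which one of the following holds.

- $t\ge\sqrt n$. Apply $(*)_{11}$ and $(\otimes)$.
- $t<\sqrt n$ and $n/t^2$ is bounded. Apply 1.4 with $a=b=t$.
- $n/t^2\to\infty$ and $t/\log n\to\infty$. Apply 1.3(2).
- $t/\log n$ is bounded. Shelah's theorem, quoted in §0, gives $f(n,t)=\Omega(n)$.

In each case the ratio stays bounded away from 0, a contradiction. ∎
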